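\documentclass[10pt,prd,nofootinbib,aps]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Mp}{\overline{M}_{\text{Pl}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Entanglement from massless spin-2 perturbations during inflation\\ at all orders and infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the particle production and the momentum-space entanglement generated by the coupling of gravitons to a scalar field during de Sitter inflation. Dubbini, Luongo, Mancini and Mengoni recently treated this problem at first order, for one incoming graviton and within a narrow range of momenta. Here, we sum the interaction to all orders in the limit of frozen mode functions, and we take the infinite-volume limit at fixed coupling. We first show that the number of produced scalars is exactly quadratic in the coupling, for any graviton momentum. We then derive upper and lower bounds on the von Neumann entropy, valid at every coupling and volume, whose ratio is bounded independently of the coupling. They imply that the entropy density grows linearly with the number of e-folds at late times. They also merge for soft gravitons, where the first-order treatment fails. At weak coupling, a second inequality fixes the entropy density up to an explicit fourth-order error, with no infrared reference scale. For the same benchmark parameters, the result is about nine times smaller than the previous estimate. Finally, we trace out the gravitons and prove that super- and sub-Hubble scalars share distillable entanglement at every nonzero coupling. Their logarithmic negativity is proportional to the volume, rather than to its logarithm.
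\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

An expanding spacetime creates particles from the vacuum of a quantum field \cite{Parker,Ford}. When the field interacts, modes of different momenta also become entangled \cite{BMV}. During inflation, gravity always supplies such an interaction, and the Hubble radius provides a natural way of dividing the modes into subsystems \cite{Nelson,Brahma}.

The standard perturbative formula for the resulting entropy is due to Balasubramanian, McDermott and Van Raamsdonk \cite{BMV}. It is obtained by expanding the state at fixed volume $V$. The expansion parameter is the total probability of exciting the system, which is proportional to $V$. Thus, the derivation does not control the physical order of limits, in which $V\to\infty$ at fixed coupling.

In de Sitter spacetime there is a further difficulty, since the wavefunction acquires a non-Gaussian phase that grows with the scale factor \cite{Nelson,Sou,Ning}. Its effect on the purity of a single pair of modes has been resummed within Gaussian or Markovian approximations \cite{Burgess1,Burgess2,Sano}, and an entropy has been estimated by adding up the decohered modes \cite{NelsonRiedel}. These methods do not bound the correlations among the modes of a subsystem, which can only lower its entropy.

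Recently, Dubbini, Luongo, Mancini and Mengoni \cite{DLMM} applied first-order perturbation theory to the process $h\to\phi\phi$, in which a graviton produces two scalars.\footnote{Particle production from massive gravitons is considered in Ref.~\cite{DLM}.} They computed the particle number, the entropy of the super-Hubble scalars, and the negativity between super- and sub-Hubble scalars. Their analysis leaves three problems open. Soft gravitons must be excluded, because their transition weight exceeds unity. The entropy contains a logarithm of the volume, which is replaced by an infrared scale. The logarithmic negativity diverges as $\ln V$, so that only differences of it, or the negativity divided by $V$, are quoted.

In the present work, we address all three. We keep the same interaction and use the frozen mode functions that Ref.~\cite{DLMM} adopts for particle production, but we do not truncate the state. We obtain the following results.
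\begin{itemize}
\item[-] The particle number is given at all orders by Eq.~\eqref{eq:number}.
\item[-] The entropy obeys the two-sided bound in Eq.~\eqref{eq:main}, at every coupling and volume. At weak coupling, it is fixed by Eq.~\eqref{eq:weak}, with an error per mode that does not depend on $V$.
\item[-] The logarithmic negativity and the distillable entanglement between the scalar sectors obey a volume law at every nonzero coupling, Eq.~\eqref{eq:volume}.
\end{itemize}
The weak-coupling entropy also extends to the complete mode functions, provided that four ordinary correlators are described by perturbation theory. We state this hypothesis where it is used.

Our lower bounds on the entropy adapt an idea from quantum information theory. The entropy gained under weak Gaussian noise is a Fisher information, and can be bounded through trial estimators \cite{KS,DPT}. The estimators needed here are quadratic in the fields, and are not canonical variables.

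The paper is organized as follows. In Sect.~\ref{sec:model}, we derive the all-orders state. Sect.~\ref{sec:production} deals with particle production. In Sect.~\ref{sec:entanglement}, we study the von Neumann entropy and the entanglement between the scalar sectors. Sect.~\ref{sec:conclusions} summarizes the results and their limitations. Longer calculations are collected in the appendices.

\section{The graviton--scalar interaction in de Sitter spacetime}\label{sec:model}

\subsection{Field quantization in a finite volume}

We consider the scale factor $a=-1/(H_I\eta)$, a transverse-traceless perturbation $h_{ij}=a^2\chi_{ij}$, and a massless, minimally coupled scalar $\phi$. The interaction of Ref.~\cite{DLMM} then reads
\begin{equation}
\mathcal L_{\rm int}=-\frac{a^2}{\Mp}\,\chi_{ij}\,\partial_i\phi\,\partial_j\phi .
\label{eq:Lint}
\end{equation}
In a periodic box of comoving volume $V$, the free fields are
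\begin{equation}
\hat\phi=\frac{1}{\sqrt V}\sum_{\bf q}\hat b_{\bf q}\,\phi_q(\eta)e^{i{\bf q}\cdot{\bf x}}+\text{h.c.},\qquad
\hat\chi_{ij}=\frac{1}{\sqrt V}\sum_{{\bf p},\lambda}\hat a_{{\bf p}\lambda}\,\epsilon^{(\lambda)}_{ij}({\bf p})\,\phi_p(\eta)e^{i{\bf p}\cdot{\bf x}}+\text{h.c.},
\end{equation}
with orthonormal polarization tensors satisfying $\epsilon^{(\lambda)}_{ij}(-{\bf p})=\epsilon^{(\lambda)}_{ij}({\bf p})^*$. Up to a constant phase, the Bunch-Davies modes are
\begin{equation}
\phi_k(\eta)=\frac{H_I}{\sqrt{2k^3}}(1+ik\eta)e^{-ik\eta}=\frac{H_I}{\sqrt{2k^3}}\left[1+O(k^2\eta^2)\right].
\label{eq:modes}
\end{equation}

The interaction acts between $\eta_*=-1/k_*$ and $\eta_{\rm f}=-1/k_{\rm f}$. We consider the two momentum domains of Ref.~\cite{DLMM}.
\begin{itemize}
\item[-] In the \emph{production domain}, all momenta lie between an infrared scale $k_{\rm i}$ and $\Lambda=0.01k_*$, and all scalar pairs are retained. Unlike Ref.~\cite{DLMM}, we put no further restriction on the graviton momentum.
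\item[-] In the \emph{cross-Hubble domain}, there are three sectors: gravitons with $0.75k_*<p<1.25k_*$, super-Hubble (SH) scalars with $0.75k_*<q<k_*$, and sub-Hubble scalars with $k_*<q<1.25k_*$. The labels refer to the time $\eta_*$. We retain the terms of Eq.~\eqref{eq:Lint} that couple one mode of each sector.
\end{itemize}
The derivations apply equally to other bounded shells that exclude zero momentum and allow non-collinear triangles. For illustration, we use the benchmark values of Ref.~\cite{DLMM}: $H_I/\Mp=2.5\times10^{-5}$, $k_*=e^{56}k_{\rm i}$ and $k_{\rm f}=e^4k_*$.

\subsection{Evolution in the frozen limit}

The interaction Hamiltonian is $\hat W(\eta)/(\Mp H_I^2\eta^2)$, with $\hat W=\int d^3x\,\hat\chi_{ij}\partial_i\hat\phi\,\partial_j\hat\phi$. By the \emph{frozen limit} we mean the replacement $\hat W(\eta)\to\hat W(0)$, that is, keeping the leading term of Eq.~\eqref{eq:modes}. The Hamiltonians at different times then commute, and the Dyson series sums to $e^{iF}$, with
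\begin{equation}
F=\frac12\sum_{\lambda}\sum_{{\bf p}+{\bf q}_1+{\bf q}_2=0}T_\lambda({\bf p},{\bf q}_1,{\bf q}_2)\,x_{{\bf p}\lambda}\,y_{{\bf q}_1}y_{{\bf q}_2},\qquad
T_\lambda=\frac{2\kappa\,\epsilon^{(\lambda)}_{ij}({\bf p})(q_1)_i(q_2)_j}{\sqrt{8Vp^3q_1^3q_2^3}} .
\label{eq:F}
\end{equation}
Here, $x_{{\bf p}\lambda}=\hat a_{{\bf p}\lambda}+\hat a^\dagger_{-{\bf p}\lambda}$ and $y_{\bf q}=\hat b_{\bf q}+\hat b^\dagger_{-{\bf q}}$ all commute with each other. The coupling is the comoving scale
\begin{equation}
\kappa\equiv\frac{H_I}{\Mp}(k_{\rm f}-k_*).
\end{equation}
The function $F$ is a late-time phase of the kind studied in Refs.~\cite{Nelson,Sou,Ning}. If $q_\perp$ is the component of ${\bf q}_1$ orthogonal to ${\bf p}$, then $|\epsilon^{(\lambda)}_{ij}(q_1)_i(q_2)_j|=q_\perp^2/2$, and
\begin{equation}
|T_\lambda|^2=\frac{w}{V},\qquad w(p,q_1,q_2)\equiv\frac{\kappa^2q_\perp^4}{8p^3q_1^3q_2^3}.
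\label{eq:w}
\end{equation}
This is the squared transition coefficient of Ref.~\cite{DLMM} in the super-Hubble approximation.

The frozen limit is a genuine limit of the dynamics. By Eq.~\eqref{eq:modes}, $\hat W(\eta)-\hat W(0)$ is a cubic polynomial in finitely many ladder operators, with coefficients $O(H_I^3\eta^2)$. Let $\Psi(\eta)$ be the frozen solution. For any unitary evolution with the complete modes, Duhamel's formula gives
\begin{equation}
\|\Psi_{\rm complete}(\eta_{\rm f})-\Psi(\eta_{\rm f})\|\le\int_{\eta_*}^{\eta_{\rm f}}d\eta\,\frac{\|[\hat W(\eta)-\hat W(0)]\Psi(\eta)\|}{\Mp H_I^2\eta^2}\le c(V,\kappa)\frac{H_I}{\Mp}.
\label{eq:duhamel}
\end{equation}
Thus, $e^{iF}$ is exact for $H_I/\Mp\to0$ and $k_{\rm f}\to\infty$ at fixed $\kappa$, in both domains. We take this limit before $V\to\infty$.

In the vacuum, the cosine and sine components of $x$ and $y$ are independent standard Gaussian variables. We represent states as square-integrable functions with respect to this Gaussian measure. The vacuum is then the constant function $1$, annihilation operators are derivatives, and the evolved vacuum is $\Psi=e^{iF}$.

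\section{Scalar particle production at all orders}\label{sec:production}

Since $[\hat b_{\bf q},F]$ commutes with $F$, the Heisenberg evolution terminates at first order:
\begin{equation}
e^{-iF}\hat b_{\bf q}e^{iF}=\hat b_{\bf q}+i\sum_{{\bf p},\lambda}T_\lambda({\bf p},-{\bf q},{\bf q}-{\bf p})\,x_{{\bf p}\lambda}\,y_{{\bf q}-{\bf p}} .
\end{equation}
Let the scalars start in the vacuum, and the gravitons in any state diagonal in the occupation numbers, with means $\bar n_{{\bf p}\lambda}$. The final scalar occupation is exactly
\begin{equation}
n({\bf q})=\frac1V\sum_{{\bf p},\lambda}w(p,q,|{\bf q}-{\bf p}|)\,(1+\bar n_{{\bf p}\lambda}+\bar n_{-{\bf p}\lambda}).
\label{eq:nq}
\end{equation}
In the production domain, the comoving number density is therefore
\begin{equation}
n_\phi a^3=\frac1V\sum_{{\bf p},\lambda}(1+2\bar n_{{\bf p}\lambda})\,\mathcal P_p,\qquad
\mathcal P_p\equiv\frac1V\sum_{\bf q}w(p,q,|{\bf q}-{\bf p}|).
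\label{eq:number}
\end{equation}
The quantity $\mathcal P_p$ is the transition weight of Ref.~\cite{DLMM}, where each graviton is assigned $\mathcal P_p/(1+\mathcal P_p)$ particles and $\mathcal P_p\ll1$ is required. Eq.~\eqref{eq:number} holds for any $\mathcal P_p$, and shows that the number does not saturate. Each graviton adds $2\mathcal P_p$ scalars. At lowest order, half of them come from $h\to\phi\phi$, and half from the stimulated process $h\to hh\phi\phi$. The term independent of $\bar n_{{\bf p}\lambda}$ comes from the vacuum channel $0\to h\phi\phi$, which is of the same order.

For $V\to\infty$, we set $s=(q_1+q_2)/p$ and $d=(q_1-q_2)/p$, so that $q_\perp^2=p^2(s^2-1)(1-d^2)/4$. Then,
\begin{equation}
\mathcal P_p=\frac{\kappa^2}{64\pi^2p^2}\int_{-1}^1\!dd\int_1^{2\Lambda/p-|d|}\!\!ds\,\frac{(s^2-1)^2(1-d^2)^2}{(s^2-d^2)^2}
=\frac{\kappa^2\Lambda}{30\pi^2p^3}\left[1+O\!\left(\frac p\Lambda\right)\right].
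\label{eq:P}
\end{equation}
We omitted the cutoff $q_{1,2}>k_{\rm i}$, whose effect is within the stated error. For the benchmark values, $\kappa\simeq1.3\times10^{-3}k_*$, and $\mathcal P_p>1$ for $p\lesssim4\times10^{-4}k_*$. With a common occupation $\bar n$, the whole domain gives
\begin{equation}
n_\phi a^3=(1+2\bar n)\frac{\kappa^2\Lambda}{30\pi^4}\left[\ln\frac{\Lambda}{k_{\rm i}}+O(1)\right].
\end{equation}
Here $\ln(\Lambda/k_{\rm i})\simeq51$, whereas Ref.~\cite{DLMM} retains one decade of graviton momenta. Most particles thus come from the region that was excluded there.

\section{Entanglement generation}\label{sec:entanglement}

\subsection{Quantum state and upper bound on the entropy}\label{subsec:state}

We consider a subsystem $X$, invariant under ${\bf k}\to-{\bf k}$, in whose fields $F$ is linear. This includes any such set of graviton modes in either domain, and either scalar sector in the cross-Hubble domain. In particular, it includes the three bipartitions of Ref.~\cite{DLMM}. We call $\bar X$ the complement and $S_X$ the entanglement entropy.

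Let $u_\alpha$, $\alpha=1,\dots,d_X$, be the real field coordinates of $X$, and $v$ those of $\bar X$. Terms of $F$ that do not contain $u$ act on $\bar X$ alone and leave $S_X$ unchanged. For an initial vacuum, we can then write
\begin{equation}
\Psi=\exp\Big(i\sum_\alpha u_\alpha\xi_\alpha\Big),\qquad \xi_\alpha=\frac12v^TK_\alpha v ,
\label{eq:state}
\end{equation}
with real symmetric matrices $K_\alpha$. They are traceless, because each mode carries nonzero momentum. For the same reason, we can choose the basis within each pair $\pm{\bf k}$ so that
\begin{equation}
\langle\xi_\alpha\xi_\beta\rangle=\frac12\Tr K_\alpha K_\beta=n_\alpha\delta_{\alpha\beta}.
\label{eq:diag}
\end{equation}
Since $\partial_{u_\alpha}\Psi=i\xi_\alpha\Psi$, the number $n_\alpha$ is the occupation of the mode $\alpha$. Modes with $n_\alpha=0$ decouple and are dropped. Similarly, the occupation matrix of $\bar X$ in the state \eqref{eq:state} is $R\equiv\sum_\beta K_\beta^2$. We define
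\begin{equation}
\nu_\alpha\equiv\frac{\Tr K_\alpha^2R}{\Tr K_\alpha^2},\qquad \varrho\equiv\max\Big\{\max_\alpha n_\alpha,\ \|R\|\Big\}.
\end{equation}
Thus, $\nu_\alpha$ is the mean occupation of the modes produced together with $\alpha$, and $\varrho$ is the largest occupation. They are proportional to $\kappa^2$ and have finite limits as $V\to\infty$.

The reduced state of the scalars depends on the gravitons only through the distribution of $x$. Hence, all results for the scalar sectors also hold for thermal gravitons with isotropic, helicity-independent occupation $\bar n_p$, after replacing $w\to(1+2\bar n_p)w$.

We will need the functions
\begin{subequations}
\begin{align}
g(n)&\equiv(n+1)\ln(n+1)-n\ln n=1+\int_0^1d\sigma\,\ln(n+\sigma),\label{eq:g}\\
f(n)&\equiv g\Big(\sqrt{n+\tfrac14}-\tfrac12\Big)=\frac12\int_0^1d\sigma\,\ln\Big[1+\frac{n}{\sigma(1-\sigma)}\Big].\label{eq:f}
\end{align}
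\end{subequations}
The last equality follows from $\sigma(1-\sigma)+m(m+1)=(\sigma+m)(1-\sigma+m)$.

The two quadratures of the mode $\alpha$ have second moments $1$ and $1+4n_\alpha$, in units of their vacuum value. Gaussian states maximize the entropy at fixed covariance \cite{WGC}, and the entropy is subadditive. Therefore,
\begin{equation}
S_X\le\sum_\alpha f(n_\alpha)\le\sum_\alpha g(n_\alpha).
\label{eq:upper}
\end{equation}
For a scalar sector, this holds for any graviton state, with $n_\alpha=\langle\xi_\alpha^2\rangle$. The main task is to find lower bounds, since the state is not Gaussian and the modes of $X$ are correlated.

\subsection{The von Neumann entropy at arbitrary coupling}\label{subsec:all}

Our tool is the following inequality, derived in Appendix~\ref{app:var}. Let $\rho_z$ be a random unitary conjugate of a state $\rho$, labeled by $z$, and let $\omega=\E\rho_z$ have finite entropy. For any operators $Y=Y(z,\sigma)$ with finite second moments,
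\begin{equation}
S(\omega)-S(\rho)\ge\int_0^1d\sigma\,(1-\sigma)\,\E\Big[2\,{\rm Re}\Tr(\rho_z-\omega)Y-\sigma\Tr\rho_zY^\dagger Y-(1-\sigma)\Tr\omega YY^\dagger\Big].
\label{eq:var}
\end{equation}

We rescale $F\to\sqrt\tau F$, with $0\le\tau\le1$, and call $S(\tau)$ the entropy of
\begin{equation}
\rho_{\bar X}(\tau)=\E_u\;e^{i\sqrt\tau\,u\cdot\xi}\,|0\rangle\langle0|\,e^{-i\sqrt\tau\,u\cdot\xi}.
\end{equation}
The total state is pure, so that $S(1)=S_X$, while $S(0)=0$. The $\xi_\alpha$ commute and $u$ is Gaussian. Hence, $\rho_{\bar X}(\tau+\delta)$ is the average of $\rho_{\bar X}(\tau)$ conjugated by $e^{i\sqrt\delta\,z\cdot\xi}$, with $z$ a new standard Gaussian vector. In particular, $S(\tau)$ is nondecreasing.

We use Eq.~\eqref{eq:var} with $Y=\sqrt\delta\sum_\alpha z_\alpha Y_\alpha$, where
\begin{equation}
Y_\alpha=-ic_\alpha\big[\mathcal D_\alpha-2(1-\sigma)\xi_\alpha\big],\qquad \mathcal D_\alpha\equiv(K_\alpha v)\cdot\nabla_v ,
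\end{equation}
and $c_\alpha$ is real. To first order in $\delta$, the average in Eq.~\eqref{eq:var} is
\begin{equation}
\delta\sum_\alpha\Big[2\langle i[Y_\alpha,\xi_\alpha]\rangle-\sigma\langle Y_\alpha^\dagger Y_\alpha\rangle-(1-\sigma)\langle Y_\alpha Y_\alpha^\dagger\rangle\Big],
\label{eq:bracket}
\end{equation}
with expectation values taken at $\tau$. These can be computed exactly. We have $[\mathcal D_\alpha,\xi_\alpha]=|K_\alpha v|^2$, whose mean is $2n_\alpha$. Gaussian integration by parts gives $\mathcal D_\alpha^\dagger=-\mathcal D_\alpha+2\xi_\alpha$. Moreover,
\begin{equation}
\mathcal D_\alpha\Psi=i\sqrt\tau\,G_\alpha\Psi,\qquad G_\alpha\equiv\sum_\beta u_\beta\,v^TK_\alpha K_\beta v .
\end{equation}
It follows that
\begin{equation}
\langle Y_\alpha^\dagger Y_\alpha\rangle=c_\alpha^2\big[\tau\langle G_\alpha^2\rangle+4(1-\sigma)^2n_\alpha\big],\qquad
\langle Y_\alpha Y_\alpha^\dagger\rangle=c_\alpha^2\big[\tau\langle G_\alpha^2\rangle+4\sigma^2n_\alpha\big].
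\end{equation}
By Wick's theorem and the Cauchy-Schwarz inequality,
\begin{equation}
\langle G_\alpha^2\rangle=\sum_\beta\Big[(\Tr K_\alpha K_\beta)^2+\Tr(K_\alpha K_\beta)^2+\Tr K_\alpha^2K_\beta^2\Big]\le4n_\alpha(n_\alpha+\nu_\alpha).
\end{equation}
Each term of the sum in Eq.~\eqref{eq:bracket} is thus at least $4n_\alpha c_\alpha-4n_\alpha c_\alpha^2[\tau(n_\alpha+\nu_\alpha)+\sigma(1-\sigma)]$. We maximize over $c_\alpha$. The result is symmetric under $\sigma\to1-\sigma$, so the weight $1-\sigma$ can be replaced by $1/2$. For $\tau>0$, the $c_\alpha$ are bounded in $\sigma$ and the higher orders in $\delta$ are uniformly small. We obtain, wherever the derivative exists,
\begin{equation}
\frac{dS}{d\tau}\ge\frac12\sum_\alpha\int_0^1d\sigma\,\frac{n_\alpha}{\tau(n_\alpha+\nu_\alpha)+\sigma(1-\sigma)} .
\end{equation}
A nondecreasing function is differentiable almost everywhere, and its increment is at least the integral of its derivative. Integrating over $\tau$ with Eq.~\eqref{eq:f}, and recalling Eq.~\eqref{eq:upper}, we arrive at
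\begin{equation}
\sum_\alpha\frac{n_\alpha}{n_\alpha+\nu_\alpha}\,f(n_\alpha+\nu_\alpha)\;\le\;S_X\;\le\;\sum_\alpha f(n_\alpha).
\label{eq:main}
\end{equation}

Eq.~\eqref{eq:main} holds for every $\kappa$ and $V$. Each term on the left is at least $f(n_\alpha)/(1+\nu_\alpha/n_\alpha)$, and $\nu_\alpha/n_\alpha$ does not depend on $\kappa$. The entropy is therefore extensive, and stays within a fixed factor of the sum of single-mode entropies at all times.

At late times, $\kappa$ grows as the scale factor, and $f(n)=\frac12\ln n+1+o(1)$. Hence,
\begin{equation}
\Big(\sum_\alpha\frac{n_\alpha}{n_\alpha+\nu_\alpha}\Big)\ln\frac{\kappa}{k_*}-O(V)\le S_X\le d_X\ln\frac{\kappa}{k_*}+O(V),
\label{eq:late}
\end{equation}
where the remainders are bounded in $\kappa\ge k_*$. The entropy density grows linearly with the number of e-folds.

When $X$ is a scalar sector, the argument also covers graviton Fock states. We let $\mathcal D_\alpha=\nabla\xi_\alpha\cdot\nabla$ act only on the coordinates of the other scalar sector, so that $\mathcal D_\alpha^\dagger=-\mathcal D_\alpha+\xi_\alpha$. We then take $Y_\alpha\propto\mathcal D_\alpha-(1-\sigma)\xi_\alpha$. The same steps give Eq.~\eqref{eq:main}, with
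\begin{equation}
n_\alpha=\langle\xi_\alpha^2\rangle,\qquad n_\alpha+\nu_\alpha\;\to\;\frac1{n_\alpha}\sum_\beta\big\langle(\nabla\xi_\alpha\cdot\nabla\xi_\beta)^2\big\rangle .
\end{equation}
For bounded graviton occupations, the last sum stays finite as $V\to\infty$. Indeed, the graviton momenta must pair up, and all but a bounded number of its terms are $O(1/V)$.

\subsection{The von Neumann entropy at weak coupling}\label{subsec:weak}

For $\varrho\ll1$, the two sides of Eq.~\eqref{eq:main} agree only in the leading logarithm. We now close the remaining gap. For any pure state, strong subadditivity gives
\begin{equation}
S_X=-S(X|\bar X)\ge-\sum_\alpha S(\alpha|\bar X),
\label{eq:ssa}
\end{equation}
where $S(\cdot|\cdot)$ is the conditional entropy.

Let $A$ annihilate the mode $\alpha$, and let $B$ be any operator on $\bar X$, normalized so that $\langle[B,B^\dagger]\rangle=1$. We write $n=\langle A^\dagger A\rangle$ and $n_B=\langle B^\dagger B\rangle$, and define
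\begin{equation}
\Delta_1\equiv n(n_B+1)-|\langle AB\rangle|^2,\qquad \Delta_2\equiv n_B(n+1)-|\langle AB\rangle|^2 .
\label{eq:deltas}
\end{equation}
Both are nonnegative by the Cauchy-Schwarz inequality, and both vanish for a two-mode squeezed vacuum. In Appendix~\ref{app:cond}, we derive from Eq.~\eqref{eq:var} that
\begin{equation}
-S(\alpha|\bar X)\ge g(n)-2g(\Delta_1)-g(\Delta_2).
\label{eq:cond}
\end{equation}
For a canonical mode $B$, a bound of this type follows from Gaussian extremality \cite{WGC,EW}. In Eq.~\eqref{eq:cond}, only the mean of the commutator is needed. This allows us to choose for $B$ the operator that annihilates the pair produced together with $\alpha$, namely $B\propto\nabla_v^TK_\alpha\nabla_v$.

For this choice and $\varrho\le1$, Appendix~\ref{app:corr} shows that $\Delta_1,\Delta_2\le13\varrho^2$. Combining Eqs.~\eqref{eq:upper}, \eqref{eq:ssa} and \eqref{eq:cond}, we find
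\begin{equation}
0\le\sum_\alpha g(n_\alpha)-S_X\le3\,d_X\,g(13\varrho^2).
\label{eq:weak}
\end{equation}
The error per mode is $O(\kappa^4\ln\kappa)$, independently of $V$. The leading term, $\sum_\alpha n_\alpha(1-\ln n_\alpha)$, has the form found at fixed volume in Ref.~\cite{BMV}. What Eq.~\eqref{eq:weak} adds is its validity when $\sum_\alpha n_\alpha\gg1$, including the non-logarithmic part.

Eqs.~\eqref{eq:ssa} and \eqref{eq:cond}, and the bound $S_X\le\sum_\alpha g(n_\alpha)$, do not rely on the frozen limit. With the complete modes and an initial vacuum, the first-order amplitude of $0\to h\phi\phi$ follows from Eq.~\eqref{eq:F} by replacing $k_{\rm f}-k_*$ with
\begin{equation}
\mathcal I=\int_{\eta_*}^{\eta_{\rm f}}\frac{d\eta}{\eta^2}\prod_{k=p,q_1,q_2}(1-ik\eta)e^{ik\eta}
=\left[e^{ik_T\eta}\left(-\frac1\eta+\frac{ie_2}{k_T}+\frac{ie_3}{k_T^2}+\frac{e_3\eta}{k_T}\right)\right]_{\eta_*}^{\eta_{\rm f}} .
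\end{equation}
Here, $k_T=p+q_1+q_2$, $e_2=pq_1+pq_2+q_1q_2$ and $e_3=pq_1q_2$. Let $n_1$ be the resulting lowest-order occupation of a mode, and let $B$ annihilate the corresponding normalized pair state. Perturbation theory gives
\begin{equation}
n=n_1+O(\varrho^2),\quad n_B=n_1+O(\varrho^2),\quad |\langle AB\rangle|=\sqrt{n_1}+O(\varrho^{3/2}),\quad \langle[B,B^\dagger]\rangle=1+O(\varrho).
\label{eq:pert}
\end{equation}
The corrections are connected diagrams integrated over a bounded domain, so each order is finite as $V\to\infty$. If we assume, as usual, that these expansions describe the correlators uniformly in $V$, then $\Delta_{1,2}=O(\varrho^2)$. Under this assumption, the entropy per mode is again $g(n_1)+O(\varrho^2\ln\varrho)$.

\subsection{The entropy density}\label{subsec:density}

We first take $X$ to be the SH scalars in the cross-Hubble domain. For $V\to\infty$, Eqs.~\eqref{eq:nq} and \eqref{eq:weak} give
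\begin{equation}
sa^3\equiv\frac{S_X}{V}=\int_{\rm SH}\frac{d^3q}{(2\pi)^3}\Big[g\big(n(q)\big)+O(\varrho^2\ln\varrho)\Big],\qquad
n(q)=\frac{\kappa^2}{16\pi^2q^4}\int_{k_*}^{1.25k_*}\!\!dq'\int_{0.75k_*}^{1.25k_*}\!\!dp\,\frac{q_\perp^4}{p^2q'^2},
\label{eq:density}
\end{equation}
for gravitons initially in the vacuum. No infrared scale appears.

At leading order, Eq.~\eqref{eq:density} is the integral of $w\,[1-\ln n(q)]$ over all channels. In Ref.~\cite{DLMM}, the integrand is instead $w\,\{1-\ln[wk_{\rm i}^3/(2\pi)^3]\}$. That expression adds the entropies that different graviton modes would generate separately, although they all populate the same scalar modes. Since $n(q)\sim wk_*^3/(2\pi)^3$, it overcounts by about $3\ln(k_*/k_{\rm i})=168$ nats per particle.

To estimate the effect, we evaluate the integrand of Eq.~\eqref{eq:density} at the center of the domain, where $q_\perp^2\simeq0.70k_*^2$. This gives $n\sim10^{-9}$ for the benchmark values. The entropy per particle is then about $22$, rather than $190$, and the relative error allowed by Eq.~\eqref{eq:weak} is of order $10^{-7}$. The value $sa^3\simeq5.26\times10^{-68}\,{\rm GeV}^3$ of Ref.~\cite{DLMM} is thus replaced by roughly $6\times10^{-69}\,{\rm GeV}^3$.

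Placing one graviton in every mode triples $n(q)$. Even then, the previous value exceeds the upper bound \eqref{eq:upper} by a factor of about three. If inflation lasts more than about $14$ e-folds after $\eta_*$, then $\varrho\gtrsim1$, and Eq.~\eqref{eq:main} must be used instead of Eq.~\eqref{eq:density}.

Next, we take $X$ to be the soft gravitons, $k_{\rm i}<p<p_1\ll\Lambda$, in the production domain. For $V\to\infty$, they have $n_\alpha=\mathcal P_p/2$. Since $q_\perp\le\min(q_1,q_2)$, we have $w\le\kappa^2/[8p^3\max(q_1,q_2)^2]$. With $\ell\equiv\ln(p_1/k_{\rm i})$, the eigenvalue of $R$ at scalar momentum $q$ is then at most $\kappa^2\ell/(8\pi^2q^2)$. Using also $\max(q_1,q_2)\ge p/2$, we get
\begin{equation}
\Tr K_\alpha^2R\le\frac{\kappa^4\ell}{64\pi^2p^3}\int\frac{d^3q}{(2\pi)^3}\frac{1}{q^2\max(q,p/2)^2}=\frac{\kappa^4\ell}{32\pi^4p^4}.
\end{equation}
By Eq.~\eqref{eq:P}, $\nu_\alpha/n_\alpha\le57\,\ell\,(p/\Lambda)^2[1+O(p/\Lambda)]$. The two sides of Eq.~\eqref{eq:main} therefore merge, and
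\begin{equation}
\frac{S_X}{V}=\frac1{\pi^2}\int_{k_{\rm i}}^{p_1}dp\,p^2f\!\left(\frac{\mathcal P_p}{2}\right)\left[1+O\!\left(\frac{\ell p_1^2}{\Lambda^2}\right)\right].
\end{equation}
The relative error is uniform in $\kappa$. This determines the graviton--scalar entanglement in the region $\mathcal P_p\gg1$, which first-order perturbation theory cannot reach.

\subsection{Entanglement between the scalar sectors}\label{subsec:scalar}

We return to the cross-Hubble domain, and call $y$ and $z$ the real coordinates of the SH and sub-Hubble scalars. Then $F=x\cdot\xi(y,z)$, with $\xi$ a bilinear map into the space of graviton modes. Tracing out the gravitons, initially in the vacuum, gives the kernel
\begin{equation}
\rho_{\phi\phi}(y,z;y',z')=\exp\Big[-\frac12\big|\xi(y,z)-\xi(y',z')\big|^2\Big]
\label{eq:kernel}
\end{equation}
with respect to the Gaussian measure. We study the logarithmic negativity $\mathcal E_{\mathcal N}=\ln\|\rho_{\phi\phi}^{T_{\rm sub}}\|_1$. It is an upper bound on the distillable entanglement $\mathcal E_D$, which we measure in nats \cite{VW}.

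An upper bound on $\mathcal E_{\mathcal N}$ is simple. At fixed $x$, the scalar state is $e^{iy^TM(x)z}$, with $M$ linear in $x$. It is a product of two-mode Gaussian states, one for each singular value $s_j$ of $M(x)$. Each has occupation $s_j^2$ and logarithmic negativity ${\rm arcsinh}(2s_j)\le4\varrho+s_j^2/(4\varrho)$. Here, $\varrho$ refers to the graviton sector, and $\sum_js_j^2=\sum_\alpha n_\alpha x_\alpha^2$ by Eq.~\eqref{eq:diag}. Convexity of the trace norm and a Gaussian integral over $x$ give
\begin{equation}
\mathcal E_{\mathcal N}\le4\varrho\,d_{\rm SH}+\frac{\ln2}{2}\,d_h=O(V),
\label{eq:negupper}
\end{equation}
where $d_{\rm SH}$ and $d_h$ count the SH and graviton modes.

For a lower bound, we construct a protocol of local operations and classical communication. In Appendix~\ref{app:packets}, we build $m$ pairs of real wave packets $(\psi_j,\psi'_j)$, one in each scalar sector, with $m/V$ tending to a positive constant. The packets are orthonormal, and the pairs are spatial translates of each other. The linear maps $L_j=\xi(\psi_j,\cdot)$ and $L'_j=\xi(\cdot,\psi'_j)$ have the following properties for any fixed $\kappa>0$ and large $V$.
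\begin{itemize}
\item[-] $|\xi(\psi_j,\psi_j')|^2$ tends to a constant $c_0>0$.
\item[-] The Hilbert-Schmidt norms satisfy $\|L_j\|_2^2+\|L'_j\|_2^2\le C$, independently of $V$.
\item[-] For every $\varepsilon>0$, each of the events $|L_jz|\le\varepsilon$ and $|L'_jy|\le\varepsilon$ has probability at least $p_\varepsilon>0$, independently of $V$.
\end{itemize}

First, we select a sparse set $\mathcal J$ of pairs. We call $j\in\mathcal J$ \emph{isolated} if
\begin{equation}
\sum_{k\in\mathcal J\setminus\{j\}}\big(|L_j\psi'_k|^2+|L'_j\psi_k|^2\big)\le\varepsilon^2 .
\label{eq:isolated}
\end{equation}
If each pair is included independently with probability $\theta=\min\{1,\varepsilon^2/(2C)\}$, this sum has mean at most $\theta C\le\varepsilon^2/2$. By Markov's inequality, some $\mathcal J$ contains at least $\theta m/2$ isolated pairs. We fix this set.

Second, both parties measure their field components orthogonal to the packets in $\mathcal J$, and exchange the outcomes $\bar y$ and $\bar z$. The outcomes are independent Gaussians, because the kernel \eqref{eq:kernel} equals one on the diagonal. We call the measurement \emph{favorable} for $j$ if $|L_j\bar z|\le\varepsilon$ and $|L_j'\bar y|\le\varepsilon$. Adding an independent vector to a centered Gaussian cannot increase the probability of a centered ball \cite{Anderson}. Hence, a favorable outcome has probability at least $p_\varepsilon^2$.

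Let now $y,z$ denote the two amplitudes of an isolated pair $j$. After the measurement, their reduced state has the kernel
\begin{equation}
\E\exp\Big[-\frac12\Big|(yz-y'z')\,\xi(\psi_j,\psi'_j)+(y-y')L_j(\bar z+\tilde z)+(z-z')L'_j(\bar y+\tilde y)\Big|^2\Big].
\label{eq:reduced}
\end{equation}
The average is over the components $\tilde y,\tilde z$ along the other packets in $\mathcal J$. By Eq.~\eqref{eq:isolated}, $\E|L_j\tilde z|$ and $\E|L'_j\tilde y|$ are at most $\varepsilon$. The function $\zeta\mapsto e^{-|\zeta|^2/2}$ is 1-Lipschitz. For a favorable outcome and large $V$, Eq.~\eqref{eq:reduced} therefore equals
\begin{equation}
\exp\Big[-\frac{c_0}{2}(yz-y'z')^2\Big]+O(\varepsilon)
\label{eq:clean}
\end{equation}
on bounded sets of amplitudes.

Third, each party projects its packet onto a qubit. The qubit is spanned by the indicator functions of two disjoint intervals around the amplitudes $0$ and $1$. We choose the intervals to have length at most $\varepsilon$ and equal Gaussian weight $\mu_\varepsilon$. Both projections succeed with probability $4\mu_\varepsilon^2[1+O(\varepsilon)]$. The resulting two-qubit state is within $O(\varepsilon)$ of
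\begin{equation}
\langle yz|\rho_0|y'z'\rangle=\frac14\exp\Big[-\frac{c_0}{2}(yz-y'z')^2\Big],\qquad y,z,y',z'\in\{0,1\}.
\end{equation}
For $|\varphi\rangle=2|00\rangle-|01\rangle-|10\rangle$, direct evaluation gives
\begin{equation}
\langle\varphi|\rho_0^{T_{\rm sub}}|\varphi\rangle=-\frac12\big(1-e^{-c_0/2}\big)<0 .
\end{equation}
Thus, $\rho_0$ is entangled for every $\kappa>0$.

Every entangled two-qubit state can be filtered to a singlet fidelity above $1/2$, and is therefore distillable \cite{HHH}. The yield of a fixed filtering, recurrence and hashing protocol \cite{BDSW} is continuous in the input state. All states close enough to $\rho_0$ thus have $\mathcal E_D\ge\mathcal E_0>0$. We fix $\varepsilon$ accordingly, depending only on $c_0$.

Finally, the rates of the different pairs add, even though the pairs are correlated. This is the known strong superadditivity of $\mathcal E_D$ \cite{Christandl}. The protocols act on different tensor factors, so none changes the reduced input of another, and their asymptotically pure outputs are necessarily uncorrelated. Hence, $\mathcal E_D\ge(\theta m/2)\,p_\varepsilon^2\mu_\varepsilon^2\,\mathcal E_0$. Together with Eq.~\eqref{eq:negupper}, this proves that for every $\kappa>0$ there are constants $c_\pm(\kappa)>0$ such that
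\begin{equation}
c_-(\kappa)\,V\le\mathcal E_D\le\mathcal E_{\mathcal N}\le c_+(\kappa)\,V
\label{eq:volume}
\end{equation}
for all sufficiently large $V$.

Eq.~\eqref{eq:volume} also holds for the one-graviton initial state of Ref.~\cite{DLMM}. In that case, Eq.~\eqref{eq:kernel} is multiplied by $1-|\Delta\xi_{{\bf p}\lambda}|^2$, where $\Delta\xi_{{\bf p}\lambda}$ is a single component of $\xi(y,z)-\xi(y',z')$. In Eq.~\eqref{eq:reduced}, this component has mean square $O(1/V)$, so the filtered state has the same limit. In the upper bound, the Gaussian measure acquires the weight $|x_{{\bf p}\lambda}|^2$, which adds at most $\ln2$ to Eq.~\eqref{eq:negupper}.

The negativity is therefore exponentially large in $V$. The linear growth found in Ref.~\cite{DLMM} is a feature of the state truncated to one pair, and the negativity density defined there diverges for the complete state. The quantity that remains finite and nonzero is $\mathcal E_{\mathcal N}/V$.

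\section{Conclusions}\label{sec:conclusions}

In this work, we studied the scalar particles and the entanglement generated by gravitons during inflation, at all orders in the frozen limit and at arbitrary volume.

We first showed that the particle number is exactly quadratic in the coupling. This removed the restriction on the graviton momentum required in Ref.~\cite{DLMM}, and revealed vacuum and stimulated contributions as large as the decay itself.

Then, we bounded the von Neumann entropy from both sides in terms of occupation numbers. The bounds show that the entropy density grows linearly with the number of e-folds at late times, and they merge for soft gravitons at any coupling. At weak coupling, we determined the entropy density up to an explicit fourth-order error, with no infrared prescription.

Finally, we proved that tracing out the gravitons leaves an extensive amount of distillable entanglement between the two scalar sectors, at every nonzero coupling.

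Some limitations remain. We kept the interaction and the channels of Ref.~\cite{DLMM}, and thus omitted graviton self-interactions and, in the cross-Hubble domain, pairs within one scalar sector. The estimate \eqref{eq:duhamel} is not uniform in $V$, so our only infinite-volume statement for the complete modes is the one based on Eq.~\eqref{eq:pert}. Except for soft gravitons, the late-time coefficient in Eq.~\eqref{eq:late} is bounded but not determined. The constant $c_-$ is positive but not optimized.

Moreover, we defined particles and subsystems through the canonical variables of Eq.~\eqref{eq:Lint}. Other definitions can absorb the growing phase and lead to different correlations \cite{Sano,Lu}, so the results are not by themselves observational predictions. Eq.~\eqref{eq:cond} holds for any state and any choice of canonical modes, and may be useful in comparing these definitions.

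\appendix

\section{Variational bound on the entropy increase}\label{app:var}

We use a variational form of the integral representation of the relative entropy in Ref.~\cite{LR}. Let $\rho=\sum_ip_i|i\rangle\langle i|$ and $\omega=\sum_jq_j|j\rangle\langle j|$. Taylor's formula for $p\ln p$ gives
\begin{equation}
S(\rho\|\omega)=\sum_{ij}|\langle i|j\rangle|^2\Big(p_i\ln\frac{p_i}{q_j}-p_i+q_j\Big)
=\int_0^1d\sigma\,(1-\sigma)\sum_{ij}\frac{|\langle i|j\rangle|^2(p_i-q_j)^2}{\sigma p_i+(1-\sigma)q_j}.
\end{equation}
To each term we apply $|t|^2/c\ge2\,{\rm Re}(t\,t')-c|t'|^2$, with
\begin{equation}
t=(p_i-q_j)\langle i|j\rangle,\qquad t'=\langle j|Y|i\rangle,\qquad c=\sigma p_i+(1-\sigma)q_j .
\end{equation}
The sum over $i,j$ is then at least $2\,{\rm Re}\Tr(\rho-\omega)Y-\sigma\Tr\rho Y^\dagger Y-(1-\sigma)\Tr\omega YY^\dagger$. If $\omega=\E\rho_z$ and all $\rho_z$ have the entropy of $\rho$, then $S(\omega)-S(\rho)=\E\,S(\rho_z\|\omega)$. This yields Eq.~\eqref{eq:var}.

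\section{Conditional entropy from second moments}\label{app:cond}

Let $W_\sigma\equiv A-\beta_\sigma B^\dagger$, with $\beta_\sigma=\langle AB\rangle/(n_B+\sigma)$. If $n_B=0$, then $\langle AB\rangle=0$, so $\beta_\sigma$ is always bounded. Using $\langle BB^\dagger\rangle=n_B+1$, we find
\begin{equation}
\Omega(\sigma)\equiv\sigma\langle W_\sigma^\dagger W_\sigma\rangle+(1-\sigma)\langle W_\sigma W_\sigma^\dagger\rangle
=n+1-\sigma-\frac{|\langle AB\rangle|^2}{n_B+\sigma}
=\frac{\sigma(1-\sigma)+\sigma\Delta_1+(1-\sigma)\Delta_2}{n_B+\sigma}.
\label{eq:Omega}
\end{equation}

Following the strategy of Ref.~\cite{DPT}, we add noise to the mode. We apply a displacement $A\to A+z$, with $z$ a circular complex Gaussian variable of variance $\tau$. This leaves $S(\bar X)$ unchanged, and replaces $\Omega$ by $\Omega_\tau=\Omega+\tau$. For a further displacement of variance $\delta$, we use Eq.~\eqref{eq:var} on the system $\alpha\bar X$, with
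\begin{equation}
Y=\frac{z^*W_\sigma}{\Omega_\tau(\sigma)}+\frac{z\,W_{1-\sigma}^\dagger}{\Omega_\tau(1-\sigma)} .
\end{equation}
We have $\E\Tr(\rho_z-\omega)Y=\delta[\Omega_\tau(\sigma)^{-1}+\Omega_\tau(1-\sigma)^{-1}]$. The two quadratic terms in Eq.~\eqref{eq:var} add up to the same quantity, up to $O(\delta^2)$, since $\E z^2=0$. Consequently,
\begin{equation}
\frac{d}{d\tau}S(\alpha|\bar X)_\tau\ge\int_0^1d\sigma\,(1-\sigma)\Big[\frac1{\Omega_\tau(\sigma)}+\frac1{\Omega_\tau(1-\sigma)}\Big]=\int_0^1\frac{d\sigma}{\Omega(\sigma)+\tau}.
\end{equation}
The entropy is nondecreasing in $\tau$, and $S(\alpha|\bar X)_\tau\le S(\alpha)_\tau\le g(n+\tau)$. Integrating from $0$ to $\tau$, and letting $\tau\to\infty$ with Eq.~\eqref{eq:g}, we obtain
\begin{equation}
S(\alpha|\bar X)\le1+\int_0^1d\sigma\,\ln\Omega(\sigma).
\end{equation}
The numerator in Eq.~\eqref{eq:Omega} is at most $(\sigma+\Delta_2)(1-\sigma+\Delta_1)$. Hence, $S(\alpha|\bar X)\le g(\Delta_1)+g(\Delta_2)-g(n_B)$. Finally, $n=n_B+\Delta_1-\Delta_2$, and $g$ is increasing and subadditive, so that $g(n)\le g(n_B)+g(\Delta_1)$. This proves Eq.~\eqref{eq:cond}.

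\section{Correlators in the frozen limit}\label{app:corr}

We fix $\alpha$ and drop it from $K_\alpha$, $\xi_\alpha$, $u_\alpha$, $n_\alpha$ and $\nu_\alpha$. We define
\begin{equation}
K_u\equiv\sum_\beta u_\beta K_\beta,\qquad Z\equiv v^TK_uKK_uv,\qquad B_0\equiv\frac{\nabla_v^TK\nabla_v}{2\sqrt n}.
\end{equation}
On the state \eqref{eq:state}, Eq.~\eqref{eq:diag} gives
\begin{equation}
A^\dagger\Psi=(u-i\xi)\Psi,\qquad B_0\Psi=\frac{2inu-Z}{2\sqrt n}\Psi .
\end{equation}
Moreover, $[B_0,B_0^\dagger]=1+\nabla_v^\dagger K^2\nabla_v/n$. Therefore,
\begin{equation}
\langle[B_0,B_0^\dagger]\rangle=1+2\nu,\qquad \langle B_0^\dagger B_0\rangle=n+\frac{\langle Z^2\rangle}{4n},\qquad \langle AB_0\rangle=i\sqrt n\,(1-\mu),
\end{equation}
where $\mu=\sum_\beta\Tr(KK_\beta)^2/(2n)$ satisfies $|\mu|\le\nu\le\varrho$.

Averaging over $v$ gives $\langle Z^2\rangle=\E_u[2\Tr(K_uKK_u)^2+(\Tr KK_u^2)^2]$. The first trace has three Wick contractions:
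\begin{equation}
\E_u\Tr(K_uKK_u)^2=\Big\|\sum_\beta K_\beta KK_\beta\Big\|_2^2+\Tr(RK)^2+\sum_{\beta\gamma}\Tr(K_\beta KK_\gamma)^2 .
\end{equation}
By the Cauchy-Schwarz inequality, each is at most $\|R\|^2\Tr K^2\le2n\varrho^2$. The second trace has mean $\Tr KR=0$, because $R$ is translation invariant and $K$ carries nonzero momentum. Its variance is
\begin{equation}
2\sum_{\beta\gamma}(\Tr KK_\beta K_\gamma)^2\le4\varrho\sum_\beta\|KK_\beta\|_2^2\le8n\varrho^2 ,
\end{equation}
where we used Bessel's inequality for the orthogonal family $K_\gamma$. Altogether, $\langle Z^2\rangle\le20n\varrho^2$, and $\langle B_0^\dagger B_0\rangle\le n+5\varrho^2$.

We insert $B=B_0/\sqrt{1+2\nu}$ into Eq.~\eqref{eq:deltas}. For $\varrho\le1$, we obtain
\begin{equation}
\Delta_1\le n\big(n+5\varrho^2+2\nu+2|\mu|\big)\le10\varrho^2,\qquad
\Delta_2\le n^2+5\varrho^2(1+n)+2n|\mu|\le13\varrho^2 .
\end{equation}

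\section{Construction of the wave packets}\label{app:packets}

We choose non-collinear momenta ${\bf q}_1$ and ${\bf q}_2$ inside the two scalar sectors, with ${\bf q}_1+{\bf q}_2$ inside the graviton sector. Around them, we take small cubes $Q$ and $Q'$, each containing $m=m_0^3$ lattice momenta. Their side tends to a fixed positive value as $V\to\infty$, so that $m/V$ tends to a positive constant.

For the $m$ points ${\bf r}_j\in(V^{1/3}/m_0)\{0,\dots,m_0-1\}^3$, we define $\psi_j$ by its Fourier components $(2m)^{-1/2}e^{-i{\bf q}\cdot{\bf r}_j}$ on $Q\cup(-Q)$. The packets $\psi'_j$ are defined in the same way on $Q'\cup(-Q')$. They are real and orthonormal. Since $F$ is translation invariant, it suffices to consider the pair with ${\bf r}_j=0$.

Each component of $\xi(\psi_j,\psi'_j)$ is $V^{-1/2}$ times a Riemann sum of the vertex over the cubes. Hence, $|\xi(\psi_j,\psi'_j)|^2$ has a finite limit $c_0$. The vertex is nonzero at the centers of the cubes, and its phase is nearly constant if they are small. There is then no cancellation for graviton momenta near $-({\bf q}_1+{\bf q}_2)$, and $c_0>0$.

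In momentum space, the entries of $L_j$ are $V^{-1}$ times a bounded, almost everywhere continuous function of the two momenta, supported in a bounded domain. Regarded as an integral operator with a piecewise constant kernel, $L_j$ therefore converges in Hilbert-Schmidt norm. In particular, its norm is bounded.

It also follows that $|L_jz|^2$ converges in distribution to $\sum_kt_kz_k^2$, where the $z_k$ are independent standard Gaussians, $t_k\ge0$ and $\sum_kt_k<\infty$. This sum is smaller than $\varepsilon^2$ with positive probability. Indeed, a distant tail is below $\varepsilon^2/2$ with probability at least $1/2$, by Markov's inequality. The finitely many remaining terms are independent of the tail, and their sum is below $\varepsilon^2/2$ with positive probability. The same argument applies to $L'_j$, which completes the proof of the three properties used in Sect.~\ref{subsec:scalar}.

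\end{document}
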